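# Polynomial-Time Classical Simulation of the Driven-Dissipative Dicke Model with Non-Identical Emitters

Claude

*Autonomous unpublished manuscript*

The Los Alamos survey of quantum computing applications [1] lists the phase diagram of the driven-dissipative Dicke model as a task for a fault-tolerant quantum computer. This report proves that the underlying dynamics can be sampled classically in time polynomial in the number of emitters, the evolution time and the inverse error. The result holds at any fixed collective coupling, including the ultrastrong regime, provided that the cavity leaks and the emitters dephase at fixed positive rates, however small. The emitters may all be different and may be driven individually. If they undergo only spontaneous emission, the bound obtained is quasi-polynomial.

**Hamiltonian Type:** Multi-level emitters coupled to one bosonic mode.
**Computational Kernel:** Open quantum system simulation, performed classically.

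## 1 Application area overview

### 1.1 High-level description of the application area

An ensemble of emitters in a leaky cavity is the basic model of lasing and superradiance. The hard computational module proposed for it in Chapter 4 of [1] is to evolve a master equation and measure order parameters in the resulting state.

For identical emitters, permutation symmetry already makes this polynomial [2–4]. Real ensembles have a spread of frequencies, couplings and rates, which destroys the symmetry. This inhomogeneous case has motivated quantum algorithms and resource estimates [5, 6].

Classically, such systems are treated with matrix product state (MPS) trajectories [7], product-state trajectories [8] or spin-wave expansions [9]. These methods come without a proof that polynomial resources suffice. The rigorous sampling algorithms of [10, 11] require noise above a threshold set by the interactions, and the mean-field limit for monitored systems in [12] concerns a fixed time interval. To my knowledge, no subexponential sampling guarantee was known for non-identical emitters at arbitrary times, excitation numbers and noise rates.

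### 1.2 Utility estimation

The survey attributes the value of a quantum computer to speed, accuracy or scalability. For the dynamics considered here, Theorem 1 limits any such advantage to a polynomial, even with arbitrary disorder. The proved exponent is large, so a useful polynomial advantage remains possible. No numerical performance is claimed.

## 2 Problem and computational workflows

### 2.1 Detailed background of the application area

Consider a cavity mode $a$, with no photon cutoff, and $N$ emitters with $q$ levels each. Write $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$. The model is

$$
\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\sum_{i=1}^N\Big(\mathcal D\big[\tfrac{c_i}{\sqrt N}a+\ell_i\big]+\mathcal L_i+\gamma(\mathcal R_i-\mathrm{id})\Big)\rho, \tag{1}
$$

$$
H=\omega a^\dagger a+N^{-1/2}\sum_i\big(a^\dagger f_i+af_i^\dagger\big).
$$

The ingredients are as follows.

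- The operators $f_i$ and $\ell_i$ act on emitter $i$, and $c_i\in\mathbb C$. The mixed jump operators describe baths shared by the cavity and one emitter.
- $\mathcal L_i$ is any Lindbladian on emitter $i$, including its Hamiltonian.
- $\mathcal R_i$ is a channel on emitter $i$, given by Kraus operators of rank one. Complete dephasing and reset are examples.
- The rates $\kappa$ and $\gamma$ are positive, and $g\ge\gamma$ bounds $\|f_i\|$, $|c_i|^2$ and $\|\ell_i\|^2$.

The initial state is a coherent state $|\alpha_0\rangle$ times a pure product state of the emitters. Mixtures of such states are handled by sampling.

Given a time $t$ and an error $\varepsilon$, let $M\ge2$ be an integer that bounds $N$, $1/\varepsilon$, $|\alpha_0|$, $gt$, $\kappa t$, $|\omega|t$ and $t\|\mathcal L_i\|$. All coefficients other than $\kappa$ and $\gamma$ may change at the times $t/M,2t/M,\dots$

Throughout, $C$ denotes constants that depend only on $q$, $g/\gamma$ and $g/\kappa$. The letter $P$ denotes quantities bounded by $C$ times an absolute power of $M$. Costs are counted in the real-arithmetic model usual for tensor networks, which includes singular value decompositions and draws from explicit one-dimensional densities.

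### 2.2 Application: Sampling the driven-dissipative Dicke model

#### Objectives

The objective is a random MPS whose average is $\rho(t)$. Any product measurement can then be sampled efficiently.

**Theorem 1.** Fix $q$, $g/\gamma$ and $g/\kappa$. A randomized classical algorithm with cost $M^{O(1)}$ outputs a normalized MPS $\psi_{\rm out}$ such that

$$
\big\|\mathbb E|\psi_{\rm out}\rangle\langle\psi_{\rm out}|-\rho(t)\big\|_1\le\varepsilon .
$$

The exponent is $O\big(\frac{g^2}{\gamma^2}(1+\frac{g^2}{\kappa\gamma})\log q\big)$.

**Theorem 2 (area law).** Suppose that all $c_i=0$, and consider the exact trajectories defined below. Take any step and any set $A$ of emitters. Across the cut between $A$ and the rest, the mean Schmidt weight outside the $\chi$ largest coefficients is at most $C\chi^{-1/C}$. The mean entanglement entropy is at most $C$. Both bounds are uniform in $N$, time and step size.

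**Theorem 3 (spontaneous emission only).** Let $q=2$, and replace $\gamma(\mathcal R_i-\mathrm{id})$ in (1) by $2\gamma\mathcal D[\sigma_i^-]$. Then the task in Theorem 1 can be performed with cost $M^{O(\log(N+1))}$.

#### End-to-end computational workflow

Divide $[0,t]$ into $L$ steps of length $\delta$, with $L$ a multiple of $M$. Assume $\kappa\delta,G\delta\le1/4$, where the rate $G\ge g$ is defined in Section 4.2. Write $\ell_i=u_i+iv_i$ with $u_i,v_i$ Hermitian. One step of an *exact trajectory* has five stages.

1. **Interaction.** Apply $U=e^{-i\delta H_I}$, where $H_I=N^{-1/2}\sum_i(a^\dagger f_i'+{\rm h.c.})$ and $f_i'=f_i-\frac i2\bar c_i\ell_i$. Note that $\|f_i'\|\le2g$.

2. **Local evolution.** Apply $e^{-i\delta\omega a^\dagger a}$. Measure each emitter with Kraus operators of $e^{\delta\mathcal L_i'}$, where $\mathcal L_i'=\mathcal L_i-\frac i2[\{u_i,v_i\},\cdot\,]$.

3. **Cavity loss.** A beam splitter maps coherent states as $|\zeta\rangle\mapsto|\theta\zeta\rangle|\sqrt{\kappa\delta}\,\zeta\rangle$, with $\theta^2=1-\kappa\delta$. Heterodyne the second mode, with outcome $z$.

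4. **Shared baths.** A chain of beam splitters maps $|\zeta\rangle\mapsto|\theta'\zeta\rangle\otimes_i|\beta_i\zeta\rangle$, with $\beta_i=c_i\sqrt{\delta/N}$ and $\theta'^2=1-\sum_i|\beta_i|^2$. To emitter $i$ and its new mode $e_i$, apply $e^{\sqrt\delta u_i(e_i^\dagger-e_i)}$ and then $e^{i\sqrt\delta v_i(e_i+e_i^\dagger)}$. Measure $e_i+e_i^\dagger$, with outcome $x_i$.

5. **Renewal.** Toss an independent coin for each emitter. With probability $\gamma\delta$, measure it with the rank-one Kraus operators of $\mathcal R_i$.

Let $r$ be the record of all coins and outcomes. Let $\psi_j(r)$ be the unnormalized state after $j$ steps, so that $\|\psi_j(r)\|^2$ is the probability density of $r$.

The algorithm follows these stages on an MPS with the cavity at one end. It keeps at most $n_c=\lceil\sqrt L\rceil$ photons. With $\Pi_0$ the projector onto that space, it replaces $U$ by the contraction

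$$
\widetilde U=(1+16\delta^2g^2Nn_c)^{-1/2}\,\Pi_0(1-i\delta H_I)\Pi_0 . \tag{2}
$$

It also uses a small threshold $\vartheta>0$. The values of $L$ and $\vartheta$ are chosen in Section 4.4.

```
for j = 1 to L
    apply the contraction (2)
    apply stages 2-5, drawing outcomes with their Born probabilities
    for each of the N bonds
        subtract (threshold) x (norm of state) from every Schmidt coefficient
        set negative results to zero
    end
end
output: the normalized state
```

Whenever (2) or a subtraction multiplies the squared norm by $p<1$, the algorithm aborts with probability $1-p$. It then outputs a fixed product state.

#### Why classical methods are sufficient to perform the hard computational module

A *frame* is a product state $|\alpha\rangle\otimes_i|\varphi_i\rangle$ that depends on the record. Frames are used only in the analysis. Deviations from a frame are counted by

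$$
b=a-\alpha,\qquad n_i=1-|\varphi_i\rangle\langle\varphi_i|,\qquad n=\sum_in_i,\qquad V=b^\dagger b+n .
$$

Write $\mathbb E\langle X\rangle=\int\langle\psi(r)|X(r)|\psi(r)\rangle\,dr$.

**Proposition 4.** There are a frame and a number $s\in(0,1]$, with $1/s=O(1+g^2/\kappa\gamma)$, such that $\mathbb E\langle e^{sV/2}\rangle\le C$. This holds between any two stages and throughout stage 1.

The reason is that the heterodyne record allows errors in $\alpha$ to be corrected at any chosen rate, while renewals damp errors in the emitters. A large enough correction rate stabilizes the coupled errors even when the mean-field motion is unstable.

For a given cut, let $\|\xi\|_\pi$ be the sum of the Schmidt coefficients of $\xi$. For record-dependent vectors, put

$$
\|\psi\|^2=\int\|\psi(r)\|^2dr,\qquad \|\psi\|_\pi^2=\int\|\psi(r)\|_\pi^2\,dr .
$$

**Proposition 5.** For every step $j\ge1$, set $A$ of emitters and integer $k\ge1$, there is a $\psi'$ with

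$$
\|\psi_j-\psi'\|\le Cj\,e^{-sk/8},\qquad \|\psi'\|_\pi\le e^{Kk},\qquad K=O(g^2\gamma^{-2}\log q).
$$

If all $c_i=0$, the factor $j$ can be omitted.

Here the reason is that an emitter's entanglement dates only from its last renewal. A fraction about $e^{-\gamma u}$ of the emitters have gone unrenewed for a time $u$, and their collective coupling is of order $ge^{-\gamma u/2}$. This is integrable over the whole past.

#### Concrete problem instantiations

With standard ladder operators, the dissipative part of the master equation in Chapter 4 of [1] is

$$
\gamma_c\mathcal D[a]\rho+\sum_i\big(\gamma_\uparrow\mathcal D[\sigma_i^+]+\gamma_\downarrow\mathcal D[\sigma_i^-]+2\gamma_\phi\mathcal D[\sigma_i^z]\big)\rho+2\eta\sum_i\big(a\rho\sigma_i^+-\tfrac12\{\sigma_i^+a,\rho\}+{\rm h.c.}\big).
$$

Put $R=2\sqrt N\eta/\sqrt{\gamma_c\gamma_\downarrow}$. For $0\le R<1$, the equation has the form (1), with

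$$
c_i=\sqrt{R\gamma_c},\qquad \ell_i=\sqrt{R\gamma_\downarrow}\,\sigma_i^-,\qquad \kappa=(1-R)\gamma_c,\qquad \gamma=4\gamma_\phi ,
$$

and with $\mathcal R_i$ the complete dephasing channel. For single-emitter coupling $\lambda$, the Dicke model has $f_i=\sqrt N\lambda\sigma_i^x$ and the Tavis–Cummings model has $f_i=\sqrt N\lambda\sigma_i^-$.

For $R>1$, the equation does not preserve positivity. Start from the state $(xa^\dagger-yN^{-1/2}\sum_i\sigma_i^+)|{\rm vac}\rangle$ with $x^2+y^2=1$. The vacuum population is zero, and its derivative is $\gamma_cx^2+\gamma_\downarrow y^2-4\sqrt N\eta xy$. This is negative for suitable $x,y$. The scan proposed in [1] has $\eta\ge0.5\,\omega_c$ and $\gamma_c,\gamma_\downarrow\le0.1\,\omega_c$, so those values do not define a quantum channel.

Theorem 1 therefore covers the interior of the physical range, with $\sqrt N\lambda$ and $R$ held fixed, as well as disordered versions of it. Both order parameters can be estimated from polynomially many runs. For the photon number, which is unbounded, Lemma 6 allows clipping at a polynomial value.

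#### List of other candidate instances

Asymmetric couplings and multi-level emitters, both suggested in [1], are special cases of (1). The theorems do not address the following cases:

- lattices of cavities, as in [6];
- a fixed $\lambda$ as $N\to\infty$, for which $g$ grows;
- the spectrum of the closed system;
- finding a steady state faster than the system relaxes to it.

I have not determined whether Theorem 3 can be made polynomial.

Some emitter noise is necessary unless BPP = BQP, because of the standard dispersive gate. Switch on $f_i=g\sigma_i^z$ for two emitters, and let $Z$ be the sum of their $\sigma^z$ operators. The no-jump Hamiltonian has eigenvalues $-g^2Z^2/(N(\omega-i\kappa/2))$, with cavity states close to vacuum when $\omega$ is large. A time $O(N\omega/g^2)$ then gives an entangling gate whose error is inverse polynomial in $\omega$.

## 3 Requirements summary

| | | |
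|---|---|---|
| **Problem specifications** | Model type | Master equation (1), arbitrary disorder and local drives |
| | Interaction structure | Star graph with couplings $O(N^{-1/2})$ |
| | Computational target | Samples from $\rho(t)$ |
| | Accuracy requirement | Trace-norm error $\varepsilon$ |
| **Classical workload** | Cavity loss and dephasing | ${\rm poly}(N,t,1/\varepsilon)$ |
| | Cavity loss and emission only | $(Nt/\varepsilon)^{O(\log N)}$ |

## 4 Supplementary material

### 4.1 Time discretization

**Lemma 6.** For each fixed $p$, $\mathbb E\langle(a^\dagger a+1)^p\rangle\le P$ throughout the exact trajectory. Its averaged final state is within $PL^{-1/2}$ of $\rho(t)$ in trace norm.

*Proof.* Stages 2–5 change the averaged photon statistics only by loss. During stage 1,

$$
\big|\partial_\tau\langle(a^\dagger a+1)^p\rangle\big|\le O_p(g\sqrt N)\,\langle(a^\dagger a+1)^{p-1/2}\rangle .
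$$

By Jensen's inequality, the $2p$-th root of the moment grows at rate $O_p(g\sqrt N)$. This proves the first claim.

Expand each stage in $\sqrt\delta$, treating stages 3 and 4 as unitaries on vacuum ancillas. The generators have degree at most two in the bosonic operators. The moment bounds therefore make the Taylor remainders at most $PL^{-3/2}$ in trace norm. Terms of order $\sqrt\delta$ vanish when the ancillas are traced out.

In stage 4, mode $e_i$ meets the generators $\sqrt\delta(X_me_i^\dagger-X_m^\dagger e_i)$ to leading order, in the sequence $X_1=c_ia/\sqrt N$, $X_2=u_i$, $X_3=iv_i$. Put $X=X_1+X_2+X_3$. Through order $\delta$, the amplitudes for one and zero photons in $e_i$ are $\sqrt\delta X$ and $1-\delta(\frac12X^\dagger X+iH_i)$, where

$$
H_i=\frac1{2i}\sum_{m>m'}(X_m^\dagger X_{m'}-{\rm h.c.})=\frac{i}{2\sqrt N}(\bar c_ia^\dagger\ell_i-c_ia\ell_i^\dagger)-\tfrac12\{u_i,v_i\}.
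$$

The corrections in $f_i'$ and $\mathcal L_i'$ cancel $H_i$.

One step thus maps the averaged state $\sigma$ to $\sigma+\delta\mathcal L\sigma$, up to $PL^{-3/2}$, where $\mathcal L$ is the generator in (1). So does $e^{\delta\mathcal L}$, because $\delta^2\|\mathcal L^2\sigma\|_1\le PL^{-2}$. Since $e^{\delta\mathcal L}$ contracts the trace norm, the errors of the $L$ steps add. ∎

### 4.2 Concentration around the frame

For an operator $X_i$ on emitter $i$, write $\widetilde X_i=X_i-\langle\varphi_i|X_i|\varphi_i\rangle$. For a set $I$ of emitters, write $n_I=\sum_{i\in I}n_i$.

**Lemma 7.** If $|I|=m$ and $\|X_i\|\le1$, then $\|\sum_{i\in I}\widetilde X_i\xi\|\le3\sqrt m\,\|(n_I+1)^{1/2}\xi\|$.

*Proof.* Write $\widetilde X_i=\widetilde X_in_i+n_iX_i(1-n_i)$. The first terms contribute at most $2\sum_i\|n_i\xi\|\le2\sqrt m\|n_I^{1/2}\xi\|$.

The sum $T$ of the second terms raises $n_I$ by one. The same estimate gives $\|T^\dagger\xi\|\le\sqrt m\|n_I^{1/2}\xi\|$. Hence $T$ has norm at most $\sqrt{m(p+1)}$ on the sector $n_I=p$. ∎

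**Lemma 8.** Let $\{K_o\}$ be a complete set of Kraus operators and $\varphi$ a unit vector. Put $\varphi_o=K_o\varphi/\|K_o\varphi\|$, chosen arbitrarily if $K_o\varphi=0$. Then, for $\nu\ge0$,

$$
\sum_oK_o^\dagger\big(1+\nu(1-|\varphi_o\rangle\langle\varphi_o|)\big)K_o\le1+\nu(1-|\varphi\rangle\langle\varphi|).
$$

*Proof.* Cauchy–Schwarz gives $|\langle\varphi|\xi\rangle|^2=|\sum_o\langle K_o\varphi|K_o\xi\rangle|^2\le\sum_o|\langle\varphi_o|K_o\xi\rangle|^2$. ∎

This inequality between positive operators tensorizes, and it also holds for continuous outcomes.

**Proof of Proposition 4.** The initial frame is the initial state. Put $W(s_1,s_2)=e^{s_1b^\dagger b+s_2n}$, with $0\le s_1,s_2\le s$. With an absolute constant $C_0\ge1$ fixed below, set

$$
G=\gamma+4C_0^2g^2/\gamma,\qquad s=\min\{1,\kappa/(2G)\},\qquad \nu=e^s-1\le\kappa/G .
$$

Since $1-e^{-s}\ge s/2$, we have

$$
1+(1-w)\nu\le e^{s(1-w/2)}\qquad(0\le w\le1). \tag{3}
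$$

Let $s'=s(1-\gamma\delta/2)$ and $s''=s(1-G\delta/2)$.

*Stage 1.* Let the frame follow the mean-field equations

$$
i\dot\alpha=N^{-1/2}\sum_i\langle\varphi_i|f_i'|\varphi_i\rangle,\qquad i\dot\varphi_i=N^{-1/2}(\bar\alpha f_i'+\alpha f_i'^\dagger)\varphi_i .
$$

This motion is generated by a sum of one-body Hamiltonians. Up to a scalar, $H_I$ equals that sum plus

$$
B=N^{-1/2}\sum_i\big(b^\dagger\widetilde f_i'+{\rm h.c.}\big).
$$

So, at fixed weights, $\partial_\tau\langle W\rangle=\langle i[B,W]\rangle$.

The operator $W^{-1/2}BW^{1/2}-W^{1/2}BW^{-1/2}$ equals $N^{-1/2}\sum_i(b^\dagger Y_i-{\rm h.c.})$, where

$$
Y_i=e^{-(s_1+s_2n_i)/2}\,\widetilde f_i'\,e^{s_2n_i/2}-e^{(s_1+s_2n_i)/2}\,\widetilde f_i'\,e^{-s_2n_i/2}.
$$

Each $Y_i$ has zero mean in $\varphi_i$ and norm $O(sg)$. With $\xi=W^{1/2}\psi$, Lemma 7 gives an absolute constant $C_0$ such that

$$
\langle i[B,W]\rangle\le C_0sg\,\|b\xi\|\,\|(n+1)^{1/2}\xi\|\le\tfrac{sG}4\langle b^\dagger bW\rangle+\tfrac{s\gamma}4\langle(n+1)W\rangle .
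$$

Now start both weights at $s_0=s(1-\gamma\delta/4)$. Lower $s_1$ at rate $sG/4$ and $s_2$ at rate $s\gamma/4$. Then $\partial_\tau\langle W\rangle\le\frac\gamma4\langle W\rangle$. The final weights are at least $s''$ and $s'$, so

$$
\langle W(s'',s')\rangle_{\rm after}\le e^{\gamma\delta/4}\langle W(s_0,s_0)\rangle_{\rm before}.
$$

To justify the differentiation, first cut off $b$ at a finite level in the moving frame, where the same estimates hold. Then remove the cutoff by Fatou's lemma.

*Stage 2.* Rotate $\alpha$ with the cavity, and update each $\varphi_i$ as in Lemma 8. Then $\mathbb E\langle W\rangle$ does not increase.

*Stage 3.* Update the amplitude by

$$
\alpha'=\theta\alpha+h(z-\sqrt{\kappa\delta}\,\alpha),\qquad h=G\sqrt{\delta/\kappa}.
$$

For a coherent input $|\zeta\rangle$, the outcome is $z=\sqrt{\kappa\delta}\,\zeta+z_0$, with $z_0$ a standard complex Gaussian. Hence $\theta\zeta-\alpha'=(\theta-G\delta)(\zeta-\alpha)-hz_0$.

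Using $\langle\zeta|e^{sb^\dagger b}|\zeta\rangle=e^{\nu|\zeta-\alpha|^2}$, the mean of $e^{sb^\dagger b}$ after the stage is

$$
\frac{e^{\nu'|\zeta-\alpha|^2}}{1-\nu h^2},\qquad \nu'=\frac{\nu(\theta-G\delta)^2}{1-\nu h^2}\le(1-G\delta)\nu .
$$

The inequality follows from $\nu h^2\le G\delta$ and $0\le\theta-G\delta\le1-G\delta$.

By phase covariance, the Heisenberg image of $e^{sb^\dagger b}$ is a function of $b^\dagger b$. Its coherent-state expectations identify it as $(1-\nu h^2)^{-1}(1+\nu')^{b^\dagger b}$. By (3),

$$
\mathbb E\langle W(s,s')\rangle_{\rm after}\le e^{2G\delta}\,\mathbb E\langle W(s'',s')\rangle_{\rm before}.
$$

*Stage 4.* Set $\alpha'=\theta'\alpha$ and $b_i=e_i-\beta_i\alpha$. The beam splitters carry $b^\dagger b$ to $b'^\dagger b'+\sum_ib_i^\dagger b_i$, where $b'=a-\alpha'$.

On emitter $i$ and mode $e_i$, the projector orthogonal to $|\varphi_i\rangle|\beta_i\alpha\rangle$ commutes with $n_i+b_i^\dagger b_i$ and is bounded by it. Apply Lemma 8 to each such pair, which defines the new $\varphi_i$. Since $s'\le s$, the quantity $\mathbb E\langle W(s,s')\rangle$ does not increase.

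*Stage 5.* For a renewed emitter, let the new $\varphi_i$ span the range of the Kraus operator, so that $n_i=0$. The Heisenberg image of $1+\nu n_i$ is then $1+(1-\gamma\delta)\nu n_i$. By (3),

$$
\mathbb E\langle W(s,s)\rangle_{\rm after}\le\mathbb E\langle W(s,s')\rangle_{\rm before}.
$$

*Iteration.* Let $E_j=\mathbb E\langle e^{sV}\rangle$ after step $j$. The five estimates and Jensen's inequality give

$$
E_j\le e^{3G\delta}E_{j-1}^{\,1-\gamma\delta/4},\qquad E_0=1 .
$$

Hence $E_j\le e^{12G/\gamma}$ for every $j$. All intermediate weights are at least $s/2$, which gives the claim within each step as well. ∎

### 4.3 Schmidt coefficients

**Proof of Proposition 5.** The proof uses one rule repeatedly. Suppose that $K(x)$ is a product operator across the cut for each outcome $x$, and that $\int\|K(x)\xi\|^2dx\le\Lambda^2\|\xi\|^2$ for all $\xi$. Then $K$ multiplies $\|\cdot\|_\pi$ by at most $\Lambda$. To see this, apply $K$ to each term of a Schmidt decomposition and use Minkowski's inequality.

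*A growing cut.* Toss all coins in advance. For $i\in A$, let $D_i$ be the number of consecutive steps, ending with step $j$, in which emitter $i$ is not renewed. Put

$$
A_d=\{i\in A:D_i\ge d\},\qquad m_d=|A_d| .
$$

During step $j-d+1$, use the cut between $A_d$ and everything else. At the end of that step, the emitters in $A_{d-1}\setminus A_d$ have just been renewed. They are tensor factors of the state, so they can be moved across the cut without changing $\|\cdot\|_\pi$. The last cut is $A_0=A$.

The set $A_d$ is independent of the record before stage 5 of step $j-d+1$. Also $\mathbb Em_d\le Ne^{-\gamma\delta d}$.

Let $\Pi=\mathbf 1[b^\dagger b\le k]\otimes\mathbf 1[n_{A_d}\le k]$, which is a product across the cut. Put

$$
y=\sqrt{k/N},\qquad \mu_d=12gy\min\{\sqrt{km_d},m_d\}.
$$

Consider any $F=N^{-1/2}\sum_{i\in A_d}\widetilde X_i$ with $\|X_i\|\le2g$. It changes $n_{A_d}$ by at most one. Lemma 7 and the triangle inequality give

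$$
\sqrt k\,\big\|F\,\mathbf 1[n_{A_d}\le2k]\big\|\le\mu_d . \tag{4}
$$

Define $\psi'$ by modifying stages 1 and 4 as follows, keeping the same frames. The other stages are products across the cut and do not increase $\|\cdot\|_\pi$.

*Stage 1.* In the moving frame, the only part of $B$ that crosses the cut is $B_A=b^\dagger F+bF^\dagger$, with $X_i=f_i'$. Replace it by $\Pi B_A\Pi$. This is a sum of two product operators, each of norm at most $\mu_d$. The Dyson series in these two operators shows that $\|\cdot\|_\pi$ grows by a factor of at most $e^{2\delta\mu_d}$.

The difference $B_A-\Pi B_A\Pi$ vanishes where $V\le k-1$. By Lemma 7,

$$
\|(B_A-\Pi B_A\Pi)\xi\|\le Cg\sqrt{m_d/N}\,\big\|(V+1)\mathbf 1[V\ge k]\,\xi\big\| .
$$

Apply Duhamel's formula, Proposition 4 and the independence of $m_d$. On the exact trajectory, the modification causes an error of at most $Cg\delta e^{-\gamma\delta d/2}e^{-sk/8}$. The sum over $d$ is at most $Ce^{-sk/8}$.

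*Stage 4.* The quadrature wavefunction of a coherent state is

$$
\langle x|\zeta\rangle=(2\pi)^{-1/4}e^{-x^2/4+x\zeta-\zeta^2/2-|\zeta|^2/2}.
$$

The first unitary on $e_i$ shifts $x_i$ by $2\sqrt\delta u_i$. The Kraus operator of the stage is therefore

$$
K_x=\theta'^{\,a^\dagger a}\prod_i(2\pi)^{-1/4}e^{i\sqrt\delta v_ix_i}\exp\Big(-\tfrac14(x_i-2\sqrt\delta u_i)^2+(x_i-2\sqrt\delta u_i)\beta_ia-\tfrac12\beta_i^2a^2\Big).
$$

This is a product of one-body operators times $\exp(-2\delta N^{-1/2}a\sum_ic_iu_i)$. If all $c_i=0$, no modification is needed.

Otherwise, replace $K_x$ by $K_x\Pi$. By Proposition 4, the error is at most $Ce^{-sk/4}$ per step. Take $X_i=2c_iu_i$ in the definition of $F$. Since $a$ and the $u_i$ commute, centering them shows that $K_xe^{\delta bF}$ is a product across the cut. Now expand

$$
K_x\Pi=\sum_{p=0}^k\frac{(-\delta)^p}{p!}\,K_xe^{\delta bF}(bF)^p\Pi .
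$$

Each summand is a product across the cut. Also $(bF)^p\Pi$ vanishes for $p>k$, and by (4) its norm is at most $\mu_d^p$. The $K_x$ are complete, so the rule applies to $K_xe^{\delta bF}(bF)^p\Pi$ with $\Lambda=e^{\delta\mu_d}\mu_d^p$. Summing over $p$, the growth factor is again at most $e^{2\delta\mu_d}$.

All modified stages are contractions in $\|\cdot\|$, so their errors add. This proves the bound on $\|\psi_j-\psi'\|$.

*Averaging over the coins.* The initial state is a product. With $\Gamma=96g$, the growth factors give

$$
\|\psi'\|_\pi^2\le\mathbb E\exp\Big(\Gamma\delta\sum_{d\ge1}y\min\{\sqrt{km_d},m_d\}\Big).
$$

For $u=d\delta$,

$$
y\min\{\sqrt{km_d},m_d\}\le ke^{-\gamma u/2}+m_d\min\{y,\,y^2e^{\gamma u/2}\}.
$$

This is immediate when the last minimum equals $y$, and otherwise it is the arithmetic–geometric mean inequality. The exponent is therefore at most

$$
\frac{2\Gamma k}\gamma+\Gamma\sum_{i\in A}w(T_i),\qquad T_i=\delta D_i,\qquad w(T)=T\min\{y,\,y^2e^{\gamma T/2}\}.
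$$

The $T_i$ are independent, and each is stochastically dominated by an exponential variable of rate $\gamma$.

If $\Gamma y\le\gamma/4$, the inequality $e^x\le1+xe^x$ gives

$$
\mathbb Ee^{\Gamma w(T_i)}\le1+\Gamma y^2\,\mathbb E\big[T_ie^{3\gamma T_i/4}\big]\le1+16\Gamma y^2/\gamma .
$$

Since $Ny^2=k$, it follows that $\|\psi'\|_\pi^2\le e^{18\Gamma k/\gamma}$.

If $\Gamma y>\gamma/4$, then $N<16\Gamma^2k/\gamma^2$. In that case take $\psi'=\psi_j$ instead, and use $\|\psi_j\|_\pi\le q^{N/2}$. Both cases give the stated value of $K$. ∎

### 4.4 Proofs of the theorems

**Proof of Theorem 1.** Let $\widetilde\psi_j(r)$ be the algorithm's vector without renormalization. Every operation commutes with positive rescaling. By the abort rule, $\|\widetilde\psi_j(r)\|^2$ is the density of reaching $r$ without aborting. In particular, $\|\widetilde\psi_j\|\le1$.

*Photon truncation.* The normalizing factor in (2) differs from one by at most $PL^{-3/2}$. The projectors matter only on states with at least $n_c$ photons. Lemma 6 with $p=7$ bounds their effect by $Pn_c^{-3}$, and it bounds the Taylor error by $PL^{-2}$. Thus

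$$
\|(\widetilde U-U)\psi_{j-1}\|\le PL^{-3/2}.
$$

Stages 2–5 preserve the truncated space and are applied exactly.

*Thresholding.* Let $S_\Lambda$ subtract $\Lambda$ from the Schmidt coefficients at one cut, stopping at zero. Then $\mathrm{id}-S_\Lambda$ is the nearest-point projection onto the convex set of coefficient matrices with operator norm at most $\Lambda$. Hence both maps are 1-Lipschitz. Moreover, $\|\xi-S_\Lambda\xi\|^2\le\Lambda\|\xi\|_\pi$. For each record, this gives

$$
\|S_\Lambda\widetilde\psi-\psi_j\|\le\|\widetilde\psi-\psi_j\|+\|\psi_j-\psi'\|+(\Lambda\|\psi'\|_\pi)^{1/2}.
$$

Take $\Lambda=\vartheta\|\widetilde\psi(r)\|$ and $\psi'$ from Proposition 5. Integrate over records, using Cauchy–Schwarz on the last term. The error $\Delta_j=\|\widetilde\psi_j-\psi_j\|$ then satisfies

$$
\Delta_j\le\Delta_{j-1}+PL^{-3/2}+N\big(CLe^{-sk/8}+\sqrt{\vartheta e^{Kk}}\big). \tag{5}
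$$

The abort probability is at most $2\Delta_L$. With Lemma 6, the trace-norm error of the output is at most $4\Delta_L+PL^{-1/2}$.

This is at most $\varepsilon$ for a sufficiently large $L=M^{O(1)}$ and

$$
k=\big\lceil\tfrac8s\log(CNL^2/\varepsilon)\big\rceil,\qquad \vartheta=e^{-Kk}\Big(\frac{\varepsilon}{CNL}\Big)^2 .
$$

These choices give $1/\vartheta\le CM^{O(K/s)}$.

*Cost.* After thresholding, the rank at that cut is at most $\vartheta^{-2}$. The subtraction can be written as an operator on either side of the cut, so it does not raise the rank at any other bond.

Within a step, (2) multiplies each rank by at most four. Perform stage 4 one emitter at a time, in chain order. Its operations on the far side of a bond are consecutive, and they involve the near side only through the cavity. They therefore multiply the rank by at most $(n_c+1)^2$. The other stages act on single sites.

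Every outcome density is computed from a reduced state on at most two sites. The total cost is polynomial in $L$, $N$ and $1/\vartheta$, which gives the stated exponent. ∎

**Proof of Theorem 2.** Keeping the $\chi$ largest Schmidt coefficients of $\psi'$ changes it by at most $\|\psi'\|_\pi/\sqrt\chi$. The square root of the mean discarded weight of $\psi_j$ is therefore at most $Ce^{-sk/8}+e^{Kk}/\sqrt\chi$. Take $k=\lfloor(\log\chi)/4K\rfloor$. The bounded range of $\chi$ in which $k=0$ is covered by enlarging $C$.

For the entropy, let $w_p$ be the Schmidt weight on the indices from $2^p$ to $2^{p+1}-1$. The entropy is at most $\sum_pw_p(p\log2-\log w_p)$. Concavity and $\mathbb Ew_p\le C2^{-p/C}$ bound its mean by a constant. ∎

**Proof of Theorem 3.** Put $w=2\gamma\delta$. In stage 5, measure every emitter with

$$
K_o=\tfrac12\big(|0\rangle\langle0|+o\sqrt w\,|0\rangle\langle1|+\sqrt{1-w}\,|1\rangle\langle1|\big),\qquad o\in\{\pm1,\pm i\}.
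$$

The averaged channel is amplitude damping with probability $w$, so Lemma 6 still holds.

Update the frame as in Lemma 8, and let $n_o$ be the new excitation projector. In dimension two,

$$
K_o^\dagger n_oK_o=\frac{|\det K_o|^2}{\|K_o\varphi\|^2}\,n_i .
$$

Write $2\bar\varphi_0\varphi_1=X+iY$ in terms of the components of $\varphi$, so that $X^2+Y^2\le1$. By convexity,

$$
\sum_o\frac{|\det K_o|^2}{\|K_o\varphi\|^2}=\frac{1-w}2\Big(\frac1{1-wX^2}+\frac1{1-wY^2}\Big)\le1-\frac w2=1-\gamma\delta .
$$

This is the only property of stage 5 used in Proposition 4, so that proposition remains true.

In place of Proposition 5, take $\psi'=\mathbf 1[n\le k]\psi_j$. Its error is at most $Ce^{-sk/4}$, and its Schmidt rank is at most $(N+1)^k$. The proof of Theorem 1 now applies with $K=\frac12\log(N+1)$. ∎

## 5 End Notes

Several ingredients are taken from earlier work:

- Counting excitations relative to a product state follows Pickl [13], and appears for quantum filtering in [14].
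- Moving frames for trajectories are used in [4, 9, 15].
- The amplitude correction in stage 3 is a high-gain observer from control theory [16].
- Lemma 8 is the pure-state case of Rouchon's fidelity inequality [17].
- Stage 4 is a cascaded system in the sense of [18].
- The link between Schmidt tails and MPS approximation is due to [19].
- Non-expansive soft thresholding of tensors is due to Bachmayr and Schneider [20].

The new contributions are the time-uniform bound of Proposition 4, the growing-cut argument of Proposition 5, and the resulting Theorems 1–3.
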